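\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\widetilde{\Delta}}
\newcommand{\db}{\overline{\mathcal D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\title{Sampling and interpolation constants in Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30H20, 30E05, 32W05}
\keywords{Bergman space, sampling constant, interpolation constant, density, $\bar\partial$-equation}

\begin{document}
\begin{abstract}
We determine the sampling constant and the interpolation constant of an arbitrary separated sequence in a weighted Bergman space, up to factors depending only on the space and on the separation. Both are given by a density inequality with an entropy term. The proof rests on a converse to H\"ormander-type estimates for $\bar\partial$ in the disk. We close with an explicit example and with remarks on dominating sets and other spaces.
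\end{abstract}
\maketitle

\section{Introduction}

Fix $1<p<\infty$ and $\alpha>-1$, and let $q$ be the exponent conjugate to $p$. We work in the weighted Bergman space
\[
 A^{p,\alpha}=\Big\{f\in\Hol(\DD):\ \|f\|_{p,\alpha}^p=(\alpha+1)\int_{\DD}|f(z)|^p(1-|z|^2)^{\alpha}dA(z)<\infty\Big\},
\]
where $dA$ is area measure, normalized so that the unit disk $\DD$ has mass one. Write $\rho(z,a)=|z-a|/|1-\bar az|$ for the pseudohyperbolic distance and $D(z,r)$ for the corresponding disks. Throughout, $\Lambda\subset\DD$ is a nonempty $\delta$-separated sequence: distinct points are at distance at least $\delta\in(0,1)$. Put
\[
 \|f\|_{\Lambda}^p=\sum_{\lambda\in\Lambda}|f(\lambda)|^p(1-|\lambda|^2)^{2+\alpha}.
\]
The {\it sampling constant} $C(\Lambda)=C_{p,\alpha}(\Lambda)$ is the largest $C\ge0$ such that
\[
 \|f\|_{\Lambda}\ge C\|f\|_{p,\alpha},\qquad f\in A^{p,\alpha}.
\]
The {\it interpolation constant} $M(\Lambda)\in(0,\infty]$ is the infimum of the $M$ such that every sequence $c$ with $\|c\|_\Lambda<\infty$ is the restriction to $\Lambda$ of some $f\in A^{p,\alpha}$ with $\|f\|_{p,\alpha}\le M\|c\|_\Lambda$. Our aim is to find the size of these two numbers from the geometry of $\Lambda$.

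The qualitative theory is classical. Luecking \cite{Lu1} described the dominating sets, that is, the sets on which the integral of $|f|^p$ controls the norm. Seip \cite{S1} described the sampling and the interpolating sequences, and general sampling measures were treated in \cite{Lu3,OC}.

Much less is known about the constants, although it is they which measure the stability of a reconstruction. Following Kovrijkine's work \cite{Ko} in the Paley-Wiener space, Hartmann, Kamissoko, Konate and Orsoni \cite{HKKO} showed that a set occupying a proportion $\gamma$ of every disk $D(z,r)$ has sampling constant at least $(\gamma/c)^L$, with $c$ and $L$ depending on $r$. This was extended in \cite{GW,KO}. Such bounds concern the worst set with given density parameters. They come from Remez-type inequalities, which are not available for sequences. For sequences, the $\bar\partial$-method of Berndtsson and Ortega-Cerd\`a \cite{BOC} leads to one-sided estimates. Two-sided estimates were obtained by Borichev, Gr\"ochenig and Lyubarskii \cite{BGL} for square lattices in the Fock space, and by Nicolau, Ortega-Cerd\`a and Seip \cite{NOS} for the interpolation constant in $H^\infty$. We know of no two-sided estimate valid for general sequences in a Bergman space.
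\\

Let us recall Seip's result. The densities $D^-(\Lambda)$ and $D^+(\Lambda)$ are obtained by applying $\liminf_{r\to1}\inf_{z}$ and $\limsup_{r\to1}\sup_z$, respectively, to
\[
 \Big(\log\frac1{1-r}\Big)^{-1}\sum_{1/2<\rho(\lambda,z)<r}\log\frac1{\rho(\lambda,z)}.
\]
The critical value is $\beta=(1+\alpha)/p$ (see \cite{S1}, and \cite[Chapter 5]{HKZ} for general $p$).

\begin{thm}[Seip]
We have $C(\Lambda)>0$ if and only if $D^-(\Lambda)>\beta$, and $M(\Lambda)<\infty$ if and only if $D^+(\Lambda)<\beta$.
\end{thm}

These densities ignore every finite part of $\Lambda$, so they cannot determine the constants. We replace them by a finer quantity. Let
\[
 d\tau=\frac{dA}{(1-|z|^2)^2},\qquad \Lap=(1-|z|^2)^2\partial\bar\partial
\]
be the invariant measure and the invariant Laplacian. Define the local density of $\Lambda$ and its excess over the critical value by
\[
 n_r(z)=\frac{\#(\Lambda\cap D(z,r))}{2\tau(D(z,r))},\qquad B_\Lambda=n_{1/2}-\beta .
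\]
Let $B$ be a bounded real function on $\DD$. Its {\it margin} $\kappa_p(B)$ is the supremum of the $\kappa>0$ such that
\begin{equation}\label{margin}
 \int B\phi\,d\tau\ \ge\ \kappa\int\phi\,d\tau-\int_{\{\phi>0\}}\Big(\frac{(\Lap\phi)_+}{q}+\frac{(\Lap\phi)_-}{p}\Big)\log^+\frac{|\Lap\phi|}{\kappa\phi}\,d\tau
\end{equation}
for every nonnegative $\phi\in C_c^\infty(\DD)$. If there is no such $\kappa$, the margin is $0$. One may think of $\phi$ as a smoothed Green function of a subdomain. For $B=B_\Lambda$ the left side then counts the surplus of points as in Jensen's formula, and the last integral is a correction carried by the pole and by the boundary.

We can now state the main theorem. In $\kappa_q$ the roles of $p$ and $q$ are exchanged.

\begin{thm}\label{main}
For every $\delta$-separated sequence $\Lambda$,
\[
 C(\Lambda)\simeq\kappa_p(B_\Lambda),\qquad \frac1{M(\Lambda)}\simeq\kappa_q(-B_\Lambda),
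\]
where the implied constants depend only on $p$, $\alpha$ and $\delta$.
\end{thm}

The margin has a dual description (Lemma \ref{dual}). It is comparable to the supremum $\kappa_p^*(B)$ of the $\kappa$ for which the sinh-Gordon type inequality
\begin{equation}\label{sG}
 \Lap w+B\ge\kappa\,(e^{qw}+e^{-pw})
\end{equation}
has a solution. Thus each test function $\phi$ bounds $C(\Lambda)$ from above, each solution $w$ bounds it from below, and the best bounds of the two kinds agree up to a constant.

Here are two consequences in which the margin does not appear. Part (b) of the first is a counterpart for sequences of the estimate in \cite{HKKO}.

\begin{coro}\label{cor1}
{\rm(a)} $C(\Lambda)\lesssim(D^-(\Lambda)-\beta)_+$ and $1/M(\Lambda)\lesssim(\beta-D^+(\Lambda))_+$.

{\rm(b)} There is $L=L(\delta)$ such that the following holds for $1/2\le r<1$ and $\gamma>0$. If $n_r\ge\beta+\gamma$ on $\DD$, then $C(\Lambda)\gtrsim\gamma(1-r)^L$. If $n_r\le\beta-\gamma$ on $\DD$, then $1/M(\Lambda)\gtrsim\gamma(1-r)^L$.
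\end{coro}

\begin{coro}\label{cor2}
If $1<p_1<\infty$ and $(1+\alpha_1)/p_1=(1+\alpha)/p$, then
\[
 C_{p_1,\alpha_1}(\Lambda)\gtrsim C_{p,\alpha}(\Lambda)^{1+|1/p-1/p_1|},
\]
with a constant depending only on $p,p_1,\alpha,\delta$. The exponent cannot be lowered.
\end{coro}

Both halves of Theorem \ref{main} follow from one statement about $\bar\partial$. Put $\db=(1-|z|^2)\bar\partial$ and $d\sigma=(1-|z|^2)d\tau$. Given $B$, choose a real $\Phi$ with $\Lap\Phi=B$ and set
\[
 \|g\|_\Phi^p=\int|g|^pe^{p\Phi}d\sigma .
\]
Let $h_p(B)$ be the largest $h\ge0$ for which the Hardy-type inequality
\begin{equation}\label{hardy}
 h\|g\|_\Phi\le\|\db g\|_\Phi,\qquad g\in C_c^\infty(\DD),
\end{equation}
holds. It does not depend on the choice of $\Phi$, since $g$ may be multiplied by a zero-free holomorphic function.

\begin{thm}\label{dbar}
If $|B|\le b$, then $h_p(B)\simeq\kappa_p(B)$, with constants depending only on $p$ and $b$.
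\end{thm}

No sign condition is imposed on $B$. The usual way to prove \eqref{hardy} is to apply an estimate of H\"ormander type to a subharmonic weight $\Phi+w$. Theorem \ref{dbar} says that in the disk a suitable $w$ always gives the best constant, up to a bounded factor.

The proof has three steps. We first glue local subharmonicity estimates to pass from \eqref{sG} to \eqref{hardy}. This is in the spirit of \cite{Be,BOC}. The converse is the main step. We solve the Liouville equation $\Lap w+B=e^{qw}$, test \eqref{hardy} on an almost holomorphic function built from $w$, and turn the outcome into a resolvent bound by Carleman's method \cite{Ca}. (The Liouville equation was related to Bergman zero sets by Kraus \cite{Kr}.) Finally, we divide by a function vanishing on $\Lambda$ to deduce Theorem \ref{main}. This last reduction is of a familiar kind. For interpolation, its qualitative form is due to Luecking \cite{Lu4}.

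\section{Hardy-type inequalities for $\bar\partial$}

In this section $|B|\le b$, and constants depend only on $p$ and $b$ unless stated otherwise. Differential inequalities are understood in the sense of distributions. A solution of \eqref{sG} is required to have $e^{qw}+e^{-pw}$ locally integrable. We will often use
\[
 \Lap\log\frac1{1-|z|^2}=1,\qquad \Lap(1-|z|^2)=-(1-|z|^2)^2,\qquad \big(\Lap\log\rho(\cdot,a)^2\big)\,d\tau=\delta_a .
\]

We begin with three elementary facts. First, $h_p(B\circ\varphi)=h_p(B)$ for every automorphism $\varphi$ of $\DD$: change variables and use the potential $\Phi\circ\varphi+\frac1p\log|\varphi'|$. Second, \eqref{hardy} extends to all $g$ with $\|g\|_\Phi+\|\db g\|_\Phi<\infty$: multiply by cutoffs $\theta_n\to1$ with $|\db\theta_n|\lesssim1$, then mollify. Third, adding a constant to $w$ shows that
\begin{equation}\label{shift}
 \Lap w+B\ge se^{qw}+te^{-pw}\quad\Longrightarrow\quad\kappa_p^*(B)\ge s^{1/q}t^{1/p}\qquad(s,t>0).
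\end{equation}

\begin{lem}\label{dual}
We have $\kappa_p(B)\simeq\kappa_p^*(B)\lesssim1$.
\end{lem}

\begin{proof}
The function $\ell(s)=(s_+/q+s_-/p)\log^+|s|$ is convex. Let $\Psi(w)=1+\sup_s(sw-\ell(s))$. Then $\Psi(w)=1+w$ for $0\le w\le1/q$ and $\Psi(w)=1+e^{qw-1}/q$ for $w\ge1/q$. For $w\le0$ the same formulas hold with $p$ and $|w|$. Hence $\Psi(w)\simeq e^{qw}+e^{-pw}$. It is therefore enough to show that \eqref{margin} holds for all $\phi$ if and only if $\Lap w+B\ge\kappa\Psi(w)$ has a solution, and that this forces $\kappa\lesssim1$. Put
\[
 \mathcal J(w,\phi)=\int\big(\kappa\Psi(w)\phi-B\phi-w\Lap\phi\big)d\tau .
\]
We have $\inf_w(\Psi(w)-sw)=1-\ell(s)$, and $\Lap\phi=0$ a.e.\ on $\{\phi=0\}$. So $\mathcal J(w,\phi)\le0$ implies \eqref{margin}, which proves one direction.

Conversely, assume \eqref{margin}. Minimizing pointwise over $|w|\le N$ and letting $N\to\infty$, we get $\inf_{w\in L^\infty}\mathcal J(w,\phi)\le0$ for each $\phi$. For $0\le\theta\in C_c^\infty(\DD)$ we have $|\Lap\theta^4|\le C_\theta\theta^2$. Since $w^2\lesssim\Psi(w)$, it follows that
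\begin{equation}\label{coerc}
 \frac\kappa2\int\Psi(w)\theta^4d\tau\le\mathcal J(w,\theta^4)+C'_\theta\,(b+1/\kappa).
\end{equation}
Choose a sequence $(\phi_i)$ which is dense among the nonnegative test functions and contains the fourth powers of an exhausting sequence of cutoffs. The set of $x\in\RR^n$ such that $x_i>\mathcal J(w,\phi_i)$, $i\le n$, for some $w\in L^\infty$ is open and convex. It contains $(1/n,\dots,1/n)$. Otherwise, separation would give a convex combination $\phi$ of $\phi_1,\dots,\phi_n$ with $\mathcal J(w,\phi)\ge1/n$ for all $w\in L^\infty$.

We thus find $w_n$ with $\mathcal J(w_n,\phi_i)<1/n$ for $i\le n$. By \eqref{coerc}, a subsequence converges weakly in $L^2_{loc}$ to some $w$. The functional $\mathcal J(\cdot,\phi_i)$ is convex and lower semicontinuous, so $\mathcal J(w,\phi_i)\le0$ for all $i$. Hence $w$ is a solution. Finally, \eqref{coerc} for one fixed $\theta$, together with $\Psi\ge1$, gives $\kappa\lesssim1$.
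\end{proof}

The next lemma collects the local facts we need.

\begin{lem}\label{local}
Let $D=D(a,r)$ with $r\le1/2$.

{\rm(a)} There is $G\in\Hol(D)$ with $e^{\Phi}\simeq|e^{G}|$ on $D$. In particular $h_p(B)\lesssim1$.

{\rm(b)} If $\db g\in L^p(D)$, then $g=g_D+e_D$ on $D$, where $g_D$ is holomorphic and
\[
 \int_D|e_D|^pe^{p\Phi}d\sigma\lesssim\int_D|\db g|^pe^{p\Phi}d\sigma .
\]

{\rm(c)} If $\Lap w+B\ge\kappa e^{qw}$ in $\DD$ with $\kappa>0$, then $\kappa e^{qw}\le2(b+8)$.
\end{lem}

\begin{proof}
By invariance we may take $a=0$. On $D$, the function $\Phi$ is the sum of a harmonic function $\Re G$ and the logarithmic potential of a bounded density. Testing \eqref{hardy} on $\theta e^{-G}$, with $r=1/2$ and a fixed cutoff $\theta$, completes (a). For (b), let $e^Ge_D$ be the Cauchy transform of $\chi_De^G\bar\partial g$ and use Young's inequality.

For (c), the function $u=qw+\log\kappa$ satisfies $\Lap u\ge q(e^u-b)$. In particular it is locally bounded above. On $|z|<1/2$, the function $v=\log\big((b+8)(1-4|z|^2)^{-2}\big)$ satisfies
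\[
 \Lap v\le\frac8{b+8}e^v\le q(e^v-b).
\]
By Kato's inequality, $(u-v)_+$ is subharmonic there. It vanishes near $|z|=1/2$, so $u\le v$. This proves the bound for $|z|<1/4$, and by invariance everywhere.
\end{proof}

\begin{prop}\label{suff}
We have $h_p(B)\gtrsim\kappa_p^*(B)$.
\end{prop}

\begin{proof}
Let $w$ solve \eqref{sG}. Put $\eps=\kappa(e^{qw}+e^{-pw})$ and $\psi=\Phi+w$, so that $\Lap\psi\ge\eps$. We have $pw=(p-1)qw$, $\kappa\lesssim1$ and $\kappa e^{qw}\lesssim1$. Hence
\begin{equation}\label{three}
 e^{pw}+\eps e^{pw}+\eps^{1-p}e^{pw}\lesssim\kappa^{1-p},\qquad \eps e^{pw}\ge\kappa .
\end{equation}
Take disks $D_j=D(a_j,1/2)$ with bounded overlap and a partition of unity $\theta_j\in C_c^\infty(D_j)$ with $|\nabla^k\theta_j|\lesssim(1-|a_j|)^{-k}$, $k=1,2$. Given $g\in C_c^\infty(\DD)$, write $g=g_j+e_j$ on $D_j$ as in Lemma \ref{local}(b). Only finitely many $g_j$, $e_j$ are nonzero. Set
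\[
 H=|g|^pe^{p\psi},\qquad H_j=|g_j|^pe^{p\psi},\qquad X=\int\eps H\,d\sigma,\qquad Y=\kappa^{1-p}\|\db g\|_\Phi^p .
\]
By \eqref{three}, $X$ is finite.

If $g_j\not\equiv0$, then $\Lap\log H_j\ge p\eps$ on $D_j$. Mollifying $\log H_j$ and exponentiating, we get $\Lap H_j\ge\eps H_j$. We test this on $\phi_j=\theta_j(1-|z|^2)$. Since $\sum_j\Lap\phi_j\le0$ and $|\Lap\phi_j|\lesssim1-|z|^2$,
\begin{align*}
 \sum_j\int\theta_j\eps H_j\,d\sigma&\le\sum_j\int H_j\Lap\phi_j\,d\tau\le\sum_j\int(H_j-H)\Lap\phi_j\,d\tau\\
 &\lesssim\sum_j\int_{D_j}\big(|g|^{p-1}|e_j|+|e_j|^p\big)e^{p\psi}d\sigma\lesssim X^{1/q}Y^{1/p}+Y .
\end{align*}
In the last step we used H\"older's inequality with the weights $\eps$ and $\eps^{1-p}$, then \eqref{three} and Lemma \ref{local}(b). Since $H\lesssim H_j+|e_j|^pe^{p\psi}$, another use of \eqref{three} gives $X\lesssim X^{1/q}Y^{1/p}+Y$. So $X\lesssim Y$. As $X\ge\kappa\|g\|^p_\Phi$, we obtain $\kappa\|g\|_\Phi\lesssim\|\db g\|_\Phi$.
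\end{proof}

We turn to the converse. In the next two lemmas $\eps$ is a bounded function with $\inf\eps>0$. The constants depend only on an upper bound for $\eps$, and it is essential that they do not depend on $\inf\eps$. Define
\[
 V(z)=|z|^2\int\frac{\eps(a)\,dA(a)}{|1-\bar az|^2},\qquad W(z)=z\int\frac{\eps(a)\,dA(a)}{(z-a)(1-\bar az)} .
\]
The function $V$ is a continuous version of the one used by Luecking \cite{Lu2} to describe zero sets. The function $W$ is a substitute for $V$ whose $\bar\partial$-derivative is pointwise controlled by $\eps$. Exponential damping of this kind goes back to Jones \cite{Jo}.

\begin{lem}\label{VW}
We have $\db W=z\eps$ and $|W-V|\lesssim1$. There is a real $U$ with $\Lap U=\eps$ and $|U-V|\lesssim1$. For every sufficiently small $c>0$,
\begin{equation}\label{jones}
 \int\eps e^{-cV}d\sigma\lesssim\frac1c .
\end{equation}
\end{lem}

\begin{proof}
The formula for $\db W$ is the basic property of the Cauchy kernel. A direct computation, followed by the substitution $a=(z-\zeta)/(1-\bar z\zeta)$, gives
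\[
 |W(z)-V(z)|=\Big|z\int\frac{(1-|z|^2)\,\eps(a)\,dA(a)}{(z-a)|1-\bar az|^2}\Big|\lesssim\int\frac{dA(\zeta)}{|\zeta||1-\bar z\zeta|}\lesssim1 .
\]
Next, put
\[
 U(z)=V(z)+\int\big(\log\rho(z,a)^2+1-\rho(z,a)^2\big)\eps(a)\,d\tau(a).
\]
The integral is bounded because $\log t+1-t=O((1-t)^2)$ as $t\to1$. With $\varphi_a(z)=(a-z)/(1-\bar az)$ we have $V(z)=\int|\varphi_a(z)-a|^2\eps(a)d\tau(a)$. Since $|\varphi_a-a|^2-|\varphi_a|^2$ is harmonic, $\Lap U=\eps$.

Finally, $V(z)\ge(\inf\eps)\log\frac1{1-|z|^2}$. So $e^{-cW}$ is $\sigma$-integrable and tends to $0$ at the boundary. The Cauchy-Pompeiu formula at the origin gives
\[
 1=e^{-cW(0)}=c\int\eps e^{-cW}d\sigma .
\]
If $c|W-V|\le1$, then $\Re e^{-cW}\gtrsim e^{-cV}$, and \eqref{jones} follows.
\end{proof}

We recall some standard facts. For $F\in L^\infty$, the equation $(-\Lap+\eps)v=F$ has a unique bounded solution $v=R_\eps F$. The operator $R_\eps$ has a positive symmetric kernel with respect to $\tau$. Existence follows by exhausting $\DD$ by disks. Uniqueness and the comparison principle for bounded functions follow by using the barrier $\log\frac1{1-|z|^2}+1/\inf\eps$.

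\begin{lem}\label{green}
Let $\phi=R_\eps\chi_{D(0,1/2)}$. For every sufficiently small $c>0$,
\[
 \phi(z)\lesssim(1-|z|^2)e^{-cV(z)},\qquad z\in\DD .
\]
\end{lem}

\begin{proof}
By comparison, $0<\phi\le2(1-|z|^2)$. After a rotation, it suffices to prove the estimate on $[0,1)$. We use the coordinate $x+iy=\log\frac{1+z}{1-z}$, $|y|<\pi/2$, in which
\[
 \Lap=\cos^2y\,(\partial_x^2+\partial_y^2),\qquad 1-|z|^2=\frac{2\cos y}{\cosh x+\cos y}.
\]
For $x\ge2$ we have $\phi_{xx}+\phi_{yy}=\eps\phi/\cos^2y$ and $\phi\lesssim e^{-x}\cos y$. Interior estimates then give $|\nabla\phi|\lesssim e^{-x}$. Put
\[
 Q(x)=\int_{-\pi/2}^{\pi/2}\eps(x,y)\,dy,\qquad m(x)=\Big(\int_{-\pi/2}^{\pi/2}\phi(x,y)^2dy\Big)^{1/2}.
\]

We first work on a cross-section. Write a real $v\in H_0^1(-\pi/2,\pi/2)$ as $t\cos y+v_1$ with $v_1\perp\cos y$. The second Dirichlet eigenvalue is $4$, so Hardy's inequality gives
\[
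 \int(v'^2-v^2)\ge\frac34\int v_1'^2\gtrsim\int\frac{v_1^2}{\cos^2y}.
\]
Since $t=(v-v_1)/\cos y$, we also have
\[
 Q\int v^2\lesssim Qt^2+\int v_1^2\lesssim\int\frac{\eps v^2+v_1^2}{\cos^2y}.
\]
So there is a constant $c_1>0$, which we take with $c_1Q\le1$, such that
\begin{equation}\label{cross}
 \int\Big(v'^2+\frac{\eps v^2}{\cos^2y}\Big)\ge(1+c_1Q)\int v^2 .
\end{equation}
Test the equation for $\phi$ on $\theta(x)\phi/m$, where $0\le\theta\in C_c^\infty(2,\infty)$. Using \eqref{cross} and $m'^2\le\int\phi_x^2dy$, we obtain Carleman's inequality
\[
 m''\ge(1+c_1Q)m,\qquad x>2 .
\]

Let $\eta(x)=c_1\int_x^\infty e^{-3(t-x)}Q(t)dt$. Then $0\le\eta\le1/3$ and $\eta'=3\eta-c_1Q$. The function $m_0(x)=\exp(-x-\int_0^x\eta)$ satisfies
\[
 m_0''=(1-\eta+\eta^2+c_1Q)m_0\le(1+c_1Q)m_0 .
\]
Both $m$ and $m_0$ tend to $0$ at infinity, and $m(2)\lesssim m_0(2)$. By the maximum principle, $m\lesssim m_0$ on $[2,\infty)$. As $\phi$ is subharmonic for $x>2$, we get for $x\ge3$
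\begin{equation}\label{decay}
 \phi(x,0)\lesssim m_0(x)\lesssim\exp\Big(-x-\frac{c_1}3\int_0^xQ\Big).
\end{equation}
For $0\le x\le3$ this is trivial.

It remains to see that $V(z)\lesssim1+\int_0^xQ$ for $z=\tanh(x/2)$. Split the integral defining $V$ according to the strip coordinate $x'+iy'$ of $a$. Where $x'<0$, we have $|1-\bar az|\ge1$. Where $x'>x$, we have $|1-a|<2e^{-x}$ and $|1-\bar az|\ge e^{-x}$. These two regions contribute $O(1)$. In the remaining one, $|1-\bar az|\ge|1-a|/2$ and $dA(a)\le|1-a|^2dx'dy'$, so the contribution is at most $4\int_0^xQ$. Together with \eqref{decay}, this proves the lemma.
\end{proof}

The heart of the paper is the following a priori estimate.

\begin{prop}\label{key}
Suppose that $h=h_p(B)>0$ and that $w$ is a bounded solution of
\begin{equation}\label{liou}
 \Lap w+B=e^{qw}.
\end{equation}
Put $\eps=e^{qw}$ and $F=e^{-pw}$. Then $\|F\|_\infty+\|R_\eps F\|_\infty\lesssim h^{-p}$.
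\end{prop}

\begin{proof}
We have $\inf\eps>0$, and $\eps\lesssim1$ by Lemma \ref{local}(c). Fix $c>0$, depending only on $b$, for which Lemmas \ref{VW} and \ref{green} hold. As a potential of $B$ we may take $\Phi=U-w$. Let
\[
 g=e^{-(1+c/p)W}.
\]
By Lemma \ref{VW}, $|g|^pe^{p\Phi}\simeq Fe^{-cV}$ and $|\db g|\lesssim\eps|g|$. In particular $\|g\|_\Phi$ and $\|\db g\|_\Phi$ are finite, so \eqref{hardy} applies. Since $\eps^pF=\eps$, it gives with \eqref{jones}
\begin{equation}\label{test}
 h^p\int Fe^{-cV}d\sigma\lesssim\int\eps e^{-cV}d\sigma\lesssim1 .
\end{equation}

Let $D=D(0,1/2)$. Since $|\Lap w|\lesssim1$, the function $F(1-|z|^2)^{-K}$ is subharmonic for some $K\lesssim1$. Also $V\lesssim1$ on $D$. Hence $F(0)\lesssim\int_DF\,d\tau\lesssim h^{-p}$. The hypotheses are invariant under automorphisms, so $\|F\|_\infty\lesssim h^{-p}$.

The function $v=R_\eps F$ is nonnegative and satisfies $\Lap v\ge-\|F\|_\infty$. By the symmetry of $R_\eps$, Lemma \ref{green} and \eqref{test},
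\[
 v(0)\lesssim\|F\|_\infty+\int_Dv\,d\tau=\|F\|_\infty+\int F\,R_\eps\chi_D\,d\tau\lesssim h^{-p}.
\]
By invariance, the same bound holds at every point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dbar}]
In view of Lemma \ref{dual} and Proposition \ref{suff}, we have to show that $\kappa_p^*(B)\gtrsim h$ when $h=h_p(B)>0$.

We first solve \eqref{liou}. Note that it has a bounded solution as soon as there is $\underline w$, with $\underline w$ and $\Lap\underline w$ bounded, such that $\Lap\underline w+B\ge e^{q\underline w}$. Indeed, large constants are supersolutions. So for a large constant $K$, the iteration $w\mapsto R_K(Kw-e^{qw}+B)$ started at $\underline w$ increases to a bounded solution.

We apply this to $B+s$, $0\le s\le b+1$. Passing from $B$ to $B+s$ multiplies the weight $e^{p\Phi}$ by
\[
 (1-|z|^2)^{-sp}\simeq(1-|z|^p)^{-sp}=\sum_{n\ge0}c_n|z^n|^p,\qquad c_n\ge0 .
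\]
Applying \eqref{hardy} to $z^ng$ and summing, we get $h_p(B+s)\gtrsim h$, uniformly in $s$. For $s=b+1$ we can take $\underline w=0$. Suppose that $w$ is a bounded solution for $B+s$. By Proposition \ref{key}, $e^{qw}\ge\eps_0$, where $\eps_0\simeq h^q$ is independent of $s$. So $w-\frac1q\log2$ serves as $\underline w$ for $B+s'$ whenever $s'\ge s-\eps_0/2$. After finitely many steps we reach $s=0$.

Let now $w$ solve \eqref{liou}. With the notation of Proposition \ref{key}, put $N=\|R_\eps F\|_\infty$ and $u=R_\eps F/(2N)$. Then $0\le u\le1/2$, and
\begin{equation}\label{final}
 \Lap(w-u)+B=(1-u)\eps+\frac F{2N}\gtrsim e^{q(w-u)}+\frac1Ne^{-p(w-u)}.
\end{equation}
By \eqref{shift} and Proposition \ref{key}, $\kappa_p^*(B)\gtrsim N^{-1/p}\gtrsim h$.
\end{proof}

\begin{remark}\label{rem}
Let $h=h_p(B)>0$. Together with Proposition \ref{suff}, the proof gives the formula
\[
 h^{-p}\simeq\big\|(-\Lap+e^{qw})^{-1}e^{-pw}\big\|_\infty,
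\]
where $w$ is a bounded solution of \eqref{liou}. Moreover, by \eqref{final}, Lemma \ref{local}{\rm(c)} and Proposition \ref{key}, the bounded function $w_0=w-u-\frac1q\log h$ satisfies
\[
 \Lap w_0+B\gtrsim h(e^{qw_0}+e^{-pw_0}),\qquad h\le h(e^{qw_0}+e^{-pw_0})\lesssim1 .
\]
\end{remark}

\section{Proof of Theorem \ref{main}}

From now on, constants depend on $p$, $\alpha$ and $\delta$. By separation, $\|f\|_\Lambda\lesssim\|f\|_{p,\alpha}$ for holomorphic $f$. So $C(\Lambda)\lesssim1$ and $M(\Lambda)\gtrsim1$. Also $|B_\Lambda|\lesssim1$.

We need the dual form of \eqref{hardy}. The dual of $L^p(e^{p\Phi}\sigma)$ under the pairing $\int gk\,d\sigma$ is $L^q(e^{-q\Phi}\sigma)$, and $\db$ is antisymmetric for this pairing. By the Hahn-Banach theorem, $h_q(-B)\ge h>0$ if and only if every $k$ with $\|k\|_\Phi<\infty$ can be written as
\begin{equation}\label{solve}
 k=\db g\qquad\text{with}\quad\|g\|_\Phi\le h^{-1}\|k\|_\Phi .
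\end{equation}
For the ``if'' part it is enough to consider $k\in C_c^\infty(\DD)$.

Next we construct a potential for $B_\Lambda$. Let $S\in\Hol(\DD)$ have simple zeros on $\Lambda$ and no other zeros. For $0<r<1$ set
\[
 P_{r,\lambda}(z)=\frac1{\tau(D(\lambda,r))}\int_{D(\lambda,r)}\log\rho(z,a)\,d\tau(a)-\log\rho(z,\lambda).
\]
This function is nonnegative and vanishes outside $D(\lambda,r)$. The function
\[
 \Phi=\log|S|+\sum_\lambda P_{1/2,\lambda}+\beta\log(1-|z|^2)
\]
satisfies $\Lap\Phi=B_\Lambda$. By separation,
\begin{equation}\label{weight}
 |S(z)|^p(1-|z|^2)^\alpha dA\simeq\rho(z,\Lambda)^pe^{p\Phi}d\sigma .
\end{equation}

\begin{lem}\label{transfer}
{\rm(a)} If $g$ and $\db g$ are in $L^p_{loc}$, then $\|Sg\|_{p,\alpha}\lesssim\|g\|_\Phi\lesssim\|Sg\|_{p,\alpha}+\|\db g\|_\Phi$.

{\rm(b)} For $k\in C_c^\infty(\DD)$ there is a smooth $v$ with $\db v=Sk$ and $\|v\|_{p,\alpha}+\|v\|_\Lambda\lesssim\|k\|_\Phi$.

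{\rm(c)} For every sequence $c$ there is a smooth $u$, equal to $c_\lambda$ near each $\lambda$, with $\|u\|_{p,\alpha}+\|\db u/S\|_\Phi\lesssim\|c\|_\Lambda$.
\end{lem}

\begin{proof}
The disks $D_\lambda=D(\lambda,\delta/2)$ are disjoint. Let $D'_\lambda=D(\lambda,\delta/4)$.

(a) The first inequality follows from \eqref{weight}. So does the second for the part of the integral outside $\bigcup D'_\lambda$. On $D=D_\lambda$, decompose $g=g_D+e_D$ by Lemma \ref{local}. By subharmonicity, the $L^p$ norm of $g_De^G$ on $D'_\lambda$ is controlled by its norm on $D_\lambda\setminus D'_\lambda$. The term $e_D$ is controlled by $\db g$. Now sum over $\lambda$.

(b) Taking $w=0$ in \eqref{sG}, we get $h_q(\beta)\gtrsim1$ from Proposition \ref{suff}. So \eqref{solve}, for the potential $\beta\log(1-|z|^2)$, gives $v$ with $\db v=Sk$ and $\|v\|_{p,\alpha}\lesssim\|Sk\|_{p,\alpha}\lesssim\|k\|_\Phi$. This $v$ is smooth because $Sk$ is. The Cauchy-Pompeiu formula, applied to $v$ times a cutoff, gives
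\[
 |v(\lambda)|\lesssim\int_{D_\lambda}\Big(|v|+\frac{|Sk|}{\rho(\cdot,\lambda)}\Big)d\tau .
\]
By H\"older's inequality and \eqref{weight}, $\|v\|_\Lambda\lesssim\|v\|_{p,\alpha}+\|k\|_\Phi$.

(c) Take $u=\sum c_\lambda\theta_\lambda$, where $\theta_\lambda\in C_c^\infty(D_\lambda)$ equals $1$ on $D'_\lambda$ and $|\theta_\lambda|+|\db\theta_\lambda|\lesssim1$. Then use \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{dbar}, it suffices to show that
\[
 C(\Lambda)\simeq h:=h_p(B_\Lambda),\qquad 1/M(\Lambda)\simeq h':=h_q(-B_\Lambda).
\]
Recall that all four quantities are $\lesssim1$.

Suppose $h>0$ and let $f\in A^{p,\alpha}$. Take $u$ from Lemma \ref{transfer}(c) for $c=f|_\Lambda$. The function $g=(f-u)/S$ is smooth, $\db g=-\db u/S$, and $\|g\|_\Phi<\infty$ by Lemma \ref{transfer}(a). Hence
\[
 \|f\|_{p,\alpha}\lesssim\|u\|_{p,\alpha}+\|g\|_\Phi\lesssim(1+h^{-1})\|f\|_\Lambda,
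\]
so $C(\Lambda)\gtrsim h$.

Suppose $C(\Lambda)>0$ and let $g\in C_c^\infty(\DD)$. Take $v$ from Lemma \ref{transfer}(b) for $k=\db g$. Then $f=Sg-v$ belongs to $A^{p,\alpha}$ and equals $-v$ on $\Lambda$. Hence
\[
 \|g\|_\Phi\lesssim\|f\|_{p,\alpha}+\|v\|_{p,\alpha}+\|k\|_\Phi\lesssim(1+C(\Lambda)^{-1})\|\db g\|_\Phi,
\]
so $h\gtrsim C(\Lambda)$.

Suppose $h'>0$ and let $\|c\|_\Lambda<\infty$. Take $u$ from Lemma \ref{transfer}(c) and solve $\db g=\db u/S$ by \eqref{solve}. The function $g$ is holomorphic near $\Lambda$. So the holomorphic function $f=u-Sg$ interpolates $c$, and $\|f\|_{p,\alpha}\lesssim(1+1/h')\|c\|_\Lambda$. Thus $M(\Lambda)\lesssim1/h'$.

Suppose finally that $M(\Lambda)<\infty$ and let $k\in C_c^\infty(\DD)$. Take $v$ from Lemma \ref{transfer}(b). Let $f\in A^{p,\alpha}$ interpolate $v|_\Lambda$, with $\|f\|_{p,\alpha}\lesssim M(\Lambda)\|k\|_\Phi$. The function $g=(v-f)/S$ is locally bounded. It satisfies $\db g=k$ off $\Lambda$, and hence in all of $\DD$. By Lemma \ref{transfer}(a), $\|g\|_\Phi\lesssim M(\Lambda)\|k\|_\Phi$. By \eqref{solve}, $h'\gtrsim1/M(\Lambda)$.
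\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We treat sampling. For interpolation, replace $\Phi$ by $-\Phi$ and $p$ by $q$.

(a) Let $h=h_p(B_\Lambda)>0$. By Remark \ref{rem}, the function $\Phi+w_0-ch\log\frac1{1-|z|^2}$ is subharmonic for some $c\gtrsim1$. Compare its mean on $|z|=r$ with its value at $0$. By Jensen's formula and separation,
\[
 \sum_{1/2<|\lambda|<r}\log\frac1{|\lambda|}\ge(\beta+ch)\log\frac1{1-r}-\osc w_0-O(1).
\]
The same holds after any automorphism. So $D^-(\Lambda)\ge\beta+ch$.

(b) Let $w$ be bounded with $\Lap w+B_\Lambda\ge\gamma$. Adding a constant, we may assume $-\frac1p\osc w\le w\le\frac1q\osc w$. Then \eqref{sG} holds with $\kappa=\frac12\gamma e^{-\osc w}$, and so
\begin{equation}\label{oscb}
 C(\Lambda)\gtrsim\gamma e^{-\osc w}.
\end{equation}
We apply this to $w=\sum_\lambda(P_{r,\lambda}-P_{1/2,\lambda})$, for which $\Lap w+B_\Lambda=n_r-\beta$. The term of index $\lambda$ is $O(1-\rho(z,\lambda))$ and vanishes outside $D(\lambda,r)$. By separation, $\osc w\le L\log\frac1{1-r}$.
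\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The function $B_\Lambda$ is the same for both spaces. Let $h=h_p(B_\Lambda)>0$, take $w_0$ from Remark \ref{rem}, and let $q_1$ be conjugate to $p_1$. If $p_1<p$, then $q_1>q$, and
\[
 (he^{qw_0})^{q_1/q}+he^{-p_1w_0}\lesssim he^{qw_0}+h+he^{-pw_0}\lesssim\Lap w_0+B_\Lambda .
\]
By \eqref{shift}, $\kappa_{p_1}^*(B_\Lambda)\gtrsim h^{1/q+1/p_1}$. If $p_1>p$, we use $he^{q_1w_0}+(he^{-pw_0})^{p_1/p}$ instead and obtain $h^{1/q_1+1/p}$. In both cases the exponent is $1+|1/p-1/p_1|$. Its sharpness is shown in Section \ref{circles}.
\end{proof}

\section{An example and further comments}

\subsection{Points on circles}\label{circles}

For radial weights the margin can be computed, and one finds Muckenhoupt's constant for the one-dimensional Hardy inequality \cite{Mu}. Let $x=\log\frac{1+|z|}{1-|z|}$. Let $\Phi=\Phi(x)$ be smooth on $\RR$ and constant for $x\le1$, with $|\Phi'|+|\Phi''|\lesssim1$. Put
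\[
 I(x)=\int_{-1}^xe^{p\Phi},\qquad J(x)=\int_x^\infty e^{-q\Phi},\qquad\mathcal M=\sup_{x\ge0}I(x)^{1/p}J(x)^{1/q}.
\]
We claim that $h_p(\Lap\Phi)\simeq1/\mathcal M$.

For radial $g$ we have $|\db g|=|g'(x)|$, and $d\sigma$ reduces to $\tanh(x/2)\,dx$. Test \eqref{hardy} on the function equal to $\int_{\max(x,x_0)}^{x_1}e^{-q\Phi}$ for $x\le x_1$ and to $0$ beyond, where $1\le x_0<x_1$. Letting $x_1\to\infty$ gives $h_p(\Lap\Phi)\lesssim1/\mathcal M$.

Conversely, if $\mathcal M<\infty$, set $v=\frac1{2p}\log I-\frac1{2q}\log J$. Then $I\le\mathcal M^{p/2}e^{pv}$ and $J\le\mathcal M^{q/2}e^{-qv}$, so
\[
 1\gtrsim v'\gtrsim\mathcal M^{-q/2}e^{q(v-\Phi)}+\mathcal M^{-p/2}e^{-p(v-\Phi)}.
\]
Let $\psi$ be the regular radial solution of $\Lap\psi=\psi''+\psi'\coth x=v'$ with $\psi(0)=v(0)$. Then $0\le\psi'\lesssim\tanh(x/2)$, and integrating the equation gives $\psi=v+O(1)$. Now apply \eqref{shift} to $w=\psi-\Phi$. This proves the claim.

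Let $\Lambda$ consist of $N_j$ equally spaced points on each circle $|z|=r_j=1-2^{-j}$, $j\ge1$, where $2^j/A\le N_j\le A2^j$. Set
\[
 \Phi_n=\sum_{j\le n}2^{-j}N_j-n\beta\log2 .
\]
Then, with constants depending on $p,\alpha,A$,
\begin{align*}
 \frac1{C(\Lambda)}&\simeq\sup_n\Big(\sum_{j\le n}e^{p\Phi_j}\Big)^{1/p}\Big(\sum_{j\ge n}e^{-q\Phi_j}\Big)^{1/q},\\
 M(\Lambda)&\simeq\sup_n\Big(\sum_{j\le n}e^{-q\Phi_j}\Big)^{1/q}\Big(\sum_{j\ge n}e^{p\Phi_j}\Big)^{1/p}.
\end{align*}
Indeed, the points on the $j$-th circle are the solutions of $\zeta_j=a_j$, where $\zeta_j$ is a unimodular multiple of $z^{N_j}$ and $a_j=r_j^{N_j}$. The $a_j$ stay in a compact subset of $(0,1)$. Away from these points, $\log\rho(\zeta_j,a_j)-\log\max(|\zeta_j|,a_j)$ is $O(\min(|\zeta_j|,1-|\zeta_j|))$. So the sum of these differences over $j$ is $\log\rho(z,\Lambda)+O(1)$. It follows that, up to a harmonic function and a bounded one, the potential of $B_\Lambda$ equals
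\[
 \sum_jN_j\log^+\frac{|z|}{r_j}+\beta\log(1-|z|^2).
\]
This is $\Phi_n+O(1)$ for $r_n\le|z|\le r_{n+1}$, and the claim applies.

Now take a large integer $K$. Choose the $N_j$ so that, up to $O(1)$, the sequence $\Phi_n$ has the following profile. On $[0,K]$ it vanishes, except for a peak of height $\frac1p\log K$ at $K/3$ and a dip of depth $\frac1q\log K$ at $2K/3$. After $K$ it increases linearly. All nonzero slopes are $\pm\frac12\beta\log2$. The formula above gives
\[
 C_{p,\alpha}(\Lambda)\simeq K^{-1},\qquad C_{p_1,\alpha_1}(\Lambda)\simeq K^{-1-|1/p-1/p_1|},
\]
so the exponent in Corollary \ref{cor2} is sharp.

This example also shows that simpler quantities cannot replace the margin. On one side, $D^-(\Lambda)-\beta\simeq1$. On the other, if $\Lap w+B_\Lambda\ge\gamma>0$, then comparing circular means at the peak and at the dip gives $\osc w\ge\log K+c\gamma K-O(1)$. So the bound \eqref{oscb}, which uses a constant surplus of density as in \cite{BOC}, yields no more than a multiple of $K^{-2}$.

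\subsection{Dominating sets}

Let $E=\bigcup_\lambda E_\lambda$, where $E_\lambda\subset D(\lambda,s)$, $\tau(E_\lambda)=\gamma$ and $s\le\delta/4$. By Cauchy's estimates and Minkowski's inequality,
\[
 \Big|\Big(\frac1\gamma\int_E|f|^p(1-|z|^2)^\alpha dA\Big)^{1/p}-\|f\|_\Lambda\Big|\lesssim s\|f\|_{p,\alpha}.
\]
Hence, when $s$ is at most a small multiple of $\kappa_p(B_\Lambda)$, the sampling constant of $E$ in the sense of \cite{HKKO} is comparable to $\gamma^{1/p}\kappa_p(B_\Lambda)$. We do not obtain a formula of this precision for arbitrary dominating sets, because our constants depend on the separation.

\subsection{Other Bergman spaces}

Theorem \ref{main} remains true for the norms
\[
 \int|f|^pe^{-p\omega}d\sigma,\qquad\sum_\lambda|f(\lambda)|^pe^{-p\omega(\lambda)}(1-|\lambda|^2),
\]
whenever $\Lap\omega$ lies between two positive constants. Now $B_\Lambda=n_{1/2}-\Lap\omega$. In Section 3 one replaces $\beta\log(1-|z|^2)$ by $-\omega$. In the local estimates on $D_\lambda$, one inserts the holomorphic factor given by Lemma \ref{local}(a) for $-\omega$.

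\subsection{Fock spaces}

The hyperbolic geometry was used in Lemmas \ref{VW} and \ref{green}, and the answer in the plane is different. By \cite{BGL}, a square lattice whose density exceeds the critical one by a small $\gamma$ has sampling constant of order $\gamma^{1/2}$ in the Hilbert Fock space. In the disk, Corollary \ref{cor1} shows that the constant is at most of order $\gamma$. We do not know a formula for general sequences in the Fock space.

\end{document}
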